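# Sharp asymptotics for automorphism groups of bipartite Cayley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be any finite group of order $n$ and $B$ a subgroup of index 2. We show that a random Cayley graph of $G$ with bipartition $\{B,G\setminus B\}$ has the smallest possible automorphism group, except with probability $O(n2^{-n/64})$. For abelian $G$ the bound is $O(n2^{-n/32})$. Both bounds are attained up to a constant factor. We determine the smallest possible group and give an asymptotic formula for digraphs. These results prove two conjectures of Du, Feng and Spiga, and Xia's conjecture that almost all Cayley graphs are stable. The proofs are elementary.

## 1. Introduction

Throughout, $G$ is a group of order $n$, $B$ is a subgroup of index 2, and $\Delta=G\setminus B$. We write $\log$ for $\log_2$. The digraph $\mathrm{Cay}(G,S)$ has arcs $(g,gs)$ for $g\in G$ and $s\in S$. We identify $G$ with its group of left translations. The digraph is a *DRR* if its automorphism group is $G$, and a *GRR* if also $S=S^{-1}$.

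The automorphisms common to all graphs $\mathrm{Cay}(G,S)$ with $S=S^{-1}\subseteq\Delta$ form the group
$$X=X(G,B)=\{\sigma\in\mathrm{Sym}(G):\ \sigma(gx)\in\{\sigma(g)x,\sigma(g)x^{-1}\}\text{ for all }g\in G,\ x\in\Delta\}.$$
It contains $G$ and
$$\Sigma=\{\alpha\in\mathrm{Aut}(G):\ \alpha(x)\in\{x,x^{-1}\}\text{ for all }x\in\Delta\}.$$
Let $p(G,B)$ be the proportion of inverse-closed $S\subseteq\Delta$ with $\mathrm{Aut}(\mathrm{Cay}(G,S))\ne X$. Let $q(G,B)$ be the proportion of all $S\subseteq\Delta$ for which $\mathrm{Cay}(G,S)$ is not a DRR. The *bipartite Cayley index* $c(G,B)$ is the minimum of $|\mathrm{Aut}(\mathrm{Cay}(G,S)):G|$ over inverse-closed $S\subseteq\Delta$.

### Previous results

Du, Feng and Spiga [2, Theorem 1.10] treated abelian $G$, excluding the pairs
$$(C_4\times C_2^\ell,\ C_2^{\ell+1}),\qquad (C_4^2\times C_2^\ell,\ C_4\times C_2^{\ell+1}).\tag{1}$$
They showed that the automorphism group is generated by $G$ and inversion, except with probability at most $2^{-n/48+(\log n)^2+2}$. They also proved $q(G,B)\le 3\cdot2^{-n/8+(\log n)^2}$ for abelian $G$ [2, Theorem 1.1]. In [3] they proved a similar digraph bound when $B$ is abelian, and classified the pairs with $\Sigma\neq1$.

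They asked for $c(G,B)$ for the pairs (1) [2, Problem 1.9]. They also conjectured that every large pair $(G,B)$ has a bipartite DRR, and has a bipartite GRR unless $\Sigma\ne1$ [2, Conjectures 1.14 and 1.15].

Without the bipartite condition, almost all Cayley digraphs are DRRs [7], and almost all Cayley graphs have the smallest possible automorphism group [1, 8, 12]. For groups of order $r$, the failure bound in [1] for abelian groups is $2^{-r/24+O(\log^2r)}$. The bounds for general groups in [4, 7, 12] are weaker than $2^{-\sqrt r}$.

A graph $\Gamma$ is *stable* if $\mathrm{Aut}(\Gamma\times K_2)=\mathrm{Aut}(\Gamma)\times C_2$. Xia conjectured that almost all Cayley graphs of any large group are stable [11, Conjecture 1.1]. Xia, Zhang and Zheng [11] proved this for abelian groups, again with a failure bound weaker than $2^{-\sqrt r}$.

### New results

Put $\Lambda=\Lambda(n)=5\sqrt n\,(\log n)^{5/2}$.

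**Theorem 1.** *Let $n\ge2^{10}$.*

*(a) For every pair $(G,B)$,*
$$p(G,B)\le145\,n\,2^{-n/64}+2^{-n/48+\Lambda+1}.$$

*(b) If $G$ is abelian, then*
$$p(G,B)\le 8\,n\,2^{-n/32}+2^{-n/24+\Lambda+1}.$$

*(c) As $n\to\infty$ through powers of 2, there are pairs with $p(G,B)\ge(\frac1{32}-o(1))\,n\,2^{-n/64}$, and pairs with $G$ abelian and $p(G,B)\ge(\frac1{16}-o(1))\,n\,2^{-n/32}$.*

Thus the theorem of [2] extends to all finite groups, with no excluded pairs. For abelian groups its exponent $1/48$ improves to the optimal $1/32$. The next theorem identifies the typical group.

**Theorem 2.**

*(a) If all elements of $\Delta$ have the same square $z\neq1$, then $|X:G|=2^{n/2-1}$.*

*(b) If some $z\ne1$ is the square of exactly three quarters of the elements of $\Delta$, then $|X:G|=8$.*

*(c) Otherwise $X=G\rtimes\Sigma$ and $|\Sigma|\in\{1,2,4\}$.*

*In all cases, $X=G$ if and only if $\Sigma=1$.*

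Suppose that $K$ has index 2 in $G$ and $z\in K$ is a central involution of $G$. Let $\alpha_{K,z}$ be the automorphism that fixes $K$ pointwise and multiplies every other element by $z$. Let $N(G,B)$ be the number of such pairs $(K,z)$ with $K\ne B$ and $z\in B$. A group of order $r$ has fewer than $r$ subgroups of index 2, so $N(G,B)<n^2$.

**Theorem 3.** *For every pair $(G,B)$ with $n\ge2^{10}$,*
$$\bigl|q(G,B)-N(G,B)\,2^{-n/8}\bigr|\le2^{-n/6+\Lambda+1}.$$

**Corollary 4.** *If $n\ge2^{45}$, then $(G,B)$ has a bipartite DRR and $c(G,B)=|X:G|$. In particular, Conjectures 1.14 and 1.15 of [2] hold. For such $n$, the two families (1) have bipartite Cayley index $2^{2^{\ell+1}-1}$ and $4$ respectively.*

For a finite group $R$, let $X(R)$ be the group of automorphisms common to all Cayley graphs of $R$.

**Corollary 5.** *Let $R$ have order $r$, let $S$ be a uniformly random inverse-closed subset of $R$, and let $\Gamma=\mathrm{Cay}(R,S)$. Except with probability $O(r2^{-r/32})$, the graph $\Gamma$ is stable and $\mathrm{Aut}(\Gamma)=X(R)$. For abelian $R$ the bound is $O(r2^{-r/16})$. Both exponents are optimal.*

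Here $1\in S$ is allowed. Forbidding it at most doubles the failure probability.

These improvements are asymptotic. For abelian groups of moderate order the bounds of [2] are numerically better. We do not settle the lists of small exceptions conjectured in [3], and finitely many cases of [2, Problem 1.9] remain.

### Method

We take a union bound over the orbit partitions of point stabilisers of overgroups of $G$. Su and Xia [10] count orbital partitions, using the classification of finite simple groups, in their proof of the McKay–Praeger conjecture. With a fixed regular subgroup, a short sampling argument suffices (Lemma 7).

The main work is then a sharp estimate for a single overgroup (Sections 4 and 5). Spiga [9] studied the corresponding single-overgroup question without the bipartite condition. The group $X$ is a group of colour-preserving automorphisms in the sense of [5]. None of the cited results is needed in our proofs.

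## 2. Overgroups and their cells

For $A\subseteq G$ put $\mu(A)=|A\cap\Delta|/|\Delta|$, the *measure* of $A$. A subgroup $L$ has measure $0$ if $L\le B$, and $1/|G:L|$ otherwise. So a set of measure greater than $1/2$ generates $G$. Put
$$Q_z=\{x\in\Delta:x^2=z\}.$$

Call a group $Y$ *admissible* if $G\le Y\le\mathrm{Sym}(G)$ and $Y$ preserves the partition $\{B,\Delta\}$. The group $X$ is admissible. So is $\mathrm{Aut}(\mathrm{Cay}(G,S))$ whenever $S\subseteq\Delta$ generates $G$.

For admissible $Y$ we use the following notation.

- $H$ is the stabiliser of the point $1$, and $H_x$ is the stabiliser of $x$ in $H$.
- $[x]$ is the $H$-orbit of $x$, called a *cell*. Each cell lies in $B$ or in $\Delta$.
- $F=\{x\in G:[x]=\{x\}\}$.
- $W=\{x\in\Delta:[x]\subseteq\{x,x^{-1}\}\}$ and $w=\mu(W)$.

If $Y\le\mathrm{Aut}(\mathrm{Cay}(G,S))$, then $S$ is a union of cells.

For $\sigma\in H$ and $g\in G$, define $\sigma|_g\in H$ by
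$$\sigma(gx)=\sigma(g)\,\sigma|_g(x)\qquad(x\in G).\tag{2}$$
Then $\sigma|_1=\sigma$ and $(\sigma|_g)|_h=\sigma|_{gh}$. This is an action of $G$ on the set $H$. Its fixed points are the elements of $H\cap\mathrm{Aut}(G)$.

**Lemma 6.** *Let $Y$ be admissible and $\sigma\in H$.*

*(a) We have $[xy]\subseteq[x][y]$, $[x^{-1}]=[x]^{-1}$ and $\sigma(x)^{-1}\sigma(y)\in[x^{-1}y]$. In particular $W=W^{-1}$.*

*(b) If $M\trianglelefteq G$, then $\{g:[g]\subseteq gM\}$ is a subgroup. In particular $F$ is a subgroup. Also $\sigma(xf)=\sigma(x)f$ for $f\in F$.*

*(c) $Y\le X$ if and only if $w=1$.*

*(d) If $x,y\in W$, then $|[xy]|$ divides 4. If $|[xy]|=4$, then $x\notin F$ and $H_{xy}\le H_x$.*

*(e) If $z\ne1$ and $\mu(W\cap Q_z)>1/2$, then $z$ is a central involution of $G$ lying in $B$, and $[g]\subseteq\{g,gz\}$ for all $g\in G$.*

*Proof.* Parts (a)–(c) follow directly from (2), since $\sigma\mapsto\sigma|_g$ is a bijection of $H$ and $Y=GH$.

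For (d), $H_x$ has index at most 2 in $H$ and maps $xy$ into $x[y]$. So $|H:H_x\cap H_{xy}|$ divides 4, and divides 2 if $x\in F$. Both assertions follow.

For (e), the set $Q_z$ generates $G$ and centralises $z$, so $z$ is central. It lies in $B$ because it is a square. The sets $Q_z$ and $Q_z^{-1}$ meet, so $z^2=1$. Hence $x^{-1}=xz$ on $Q_z$. Now apply (b) with $M=\langle z\rangle$ to the generating set $W\cap Q_z$. ∎

**Lemma 7.** *If $n\ge2^{10}$, at most $2^\Lambda$ partitions of $G$ occur as the cell partition of an admissible group.*

*Proof.* Let $u=\lceil\sqrt{n\ln n}\,\rceil$. Fix a $u$-subset $U$ of $G$ and choose $a_1,\dots,a_u\in G$ independently and uniformly. For given $g$, the probability that no $a_ig$ lies in $U$ is $(1-u/n)^u<1/n$. So we can fix a set $\Theta$ of size at most $2u$ and elements $a_g$ with $a_g,\,a_gg\in\Theta$ for every $g\in G$. These choices do not depend on $Y$.

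Given $Y$ and $\sigma\in H$, put
$$\varphi_\sigma(g)=\sigma(a_g)^{-1}\sigma(a_gg)=\sigma|_{a_g}(g)\in[g].$$
The map $\varphi_\sigma$ depends only on the restriction of $\sigma$ to $\Theta$. If $\sigma$ is uniform in $H$, then $\varphi_\sigma(g)$ is uniform in $[g]$.

We recover the cells by rounds of merging, as in Borůvka's algorithm. Let $\mathcal P$ be a partition refining the cell partition, with $e$ more parts than there are cells. Call a part *small* if it contains at most half of its cell. Each cell contains at most one part that is not small, so there are at least $e$ small parts.

Choose a point in each small part. For uniform $\sigma$, the map $\varphi_\sigma$ sends this point out of its part with probability at least $1/2$. So some $\sigma$ does this for at least $e/2$ parts. For that $\sigma$, merge the parts containing $g$ and $\varphi_\sigma(g)$, for all $g\in G$. The result still refines the cell partition, and it has at least $e/4$ fewer parts.

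Starting from singletons, we reach the cell partition after $t=\lceil\log n/\log(4/3)\rceil$ rounds. The cell partition is therefore determined by $t$ maps $\Theta\to G$. There are at most $n^{2ut}$ choices for these, and $2ut\log n\le\Lambda$ when $n\ge2^{10}$. ∎

**Lemma 8.**

*(a) A uniformly random subset of $\Delta$ fails to generate $G$ with probability at most $2^{(\log n)^2-n/4}$. For a uniformly random inverse-closed subset the bound is $2^{(\log n)^2-n/8}$.*

*(b) For fixed admissible $Y$, a uniformly random inverse-closed subset of $\Delta$ is a union of cells with probability at most $2^{-(1-w)n/8}$.*

*Proof.* (a) Every subgroup has a generating set of size at most $\log n$, so there are at most $2^{(\log n)^2}$ subgroups. A proper subgroup misses at least $n/4$ elements of $\Delta$, and hence at least $n/8$ sets $\{x,x^{-1}\}$.

(b) The sets $[x]\cup[x]^{-1}$ with $x\in\Delta\setminus W$ partition $\Delta\setminus W$. Such a set $A$ consists of $j\ge2$ sets $\{y,y^{-1}\}$. The random set contains all or none of $A$ with probability $2^{-(j-1)}\le2^{-|A|/4}$. These events are independent, and $|\Delta\setminus W|=(1-w)n/2$. ∎

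## 3. Digraphs

*Proof of Theorem 3.* Let $\mathcal A$ be the set of the $N=N(G,B)$ automorphisms $\alpha_{K,z}$ with $K\neq B$ and $z\in B$. Each has $3n/8$ orbits on $\Delta$, so it preserves a random $S\subseteq\Delta$ with probability exactly $2^{-n/8}$.

We claim that for admissible $Y\ne G$, either $\Delta$ contains at most $n/3$ cells, or the cells are the orbits of a member of $\mathcal A$.

If $\mu(F)\le1/3$, then $\Delta$ contains at most $\frac23|\Delta|=n/3$ cells. Otherwise $F$ has index 2 and $F\ne B$. By Lemma 6(b), the set $Z=[x]x^{-1}$ is the same for all $x\notin F$. If $|Z|\ge3$, then $\Delta$ contains at most $n/4+n/12=n/3$ cells.

So let $Z=\{1,z\}$. Then $z\in F\cap B$, because $H$ preserves $F$ and $B$. For $x\notin F$, the equation $[zx]=[x]$ gives $z^2=1$. The equation $[x^{-1}]=[x]^{-1}$ then gives $zx^{-1}=x^{-1}z$. Hence $z$ is central, and the cells are the orbits of $\alpha_{F,z}$. This proves the claim.

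Lemmas 7 and 8(a) now give
$$q(G,B)\le N2^{-n/8}+2^{\Lambda-n/6}+2^{(\log n)^2-n/4}.$$

Distinct $\alpha,\alpha'\in\mathcal A$ have distinct orbit partitions of $G$, each with $3n/4$ parts. So $G\langle\alpha,\alpha'\rangle$ has fewer than $3n/4$ cells in $G$. By the claim it has at most $n/3$ cells in $\Delta$. Bonferroni's inequality gives
$$q(G,B)\ge N2^{-n/8}-N^22^{-n/6}.$$
Since $N^2<n^4\le2^\Lambda$ and $(\log n)^2\le\Lambda$, the theorem follows. ∎

## 4. Overgroups with $w>5/6$

**Proposition 9.** *Let $Y$ be admissible with $w>5/6$. Then one of the following holds.*

*(I) There is a central involution $z$ of $G$, lying in $B$, such that $[g]\subseteq\{g,gz\}$ for all $g\in G$.*

*(II) $H\le\mathrm{Aut}(G)$, and $H$ is an elementary abelian 2-group of order at most 4.*

*Proof.* Suppose that (I) fails. By Lemma 6(e),
$$\mu(W\cap Q_z)\le1/2\qquad\text{for all }z\ne1.\tag{3}$$

**Step 1: if $\sigma\in H$ fixes pointwise a set $E\subseteq\Delta$ with $\mu(E)>2/3$, then $\sigma=1$.**

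Suppose that $\sigma(g)\ne g$, $x\in W$ and $\sigma(gx)=gx$. By (2), $\sigma|_g(x)\neq x$. So $\sigma|_g(x)=x^{-1}$ and
$$x^2=g^{-1}\sigma(g)\ne1.$$
If $g\in B$, this applies to every $x\in W\cap g^{-1}E$. That set has measure greater than $1/2$, contrary to (3). So $\sigma$ fixes $B$ pointwise. If $g\in\Delta$, the equation now applies to every $x\in W$, again contrary to (3).

**Step 2: reduction to $H\cong C_2^2$.**

Put $V=W\setminus F$. Each $x\in V$ defines a nontrivial homomorphism $\chi_x:H\to\{\pm1\}$ by $\sigma(x)=x^{\chi_x(\sigma)}$, and $\chi_{x^{-1}}=\chi_x$.

If at most one such homomorphism occurs, a subgroup of index at most 2 in $H$ fixes $W$ pointwise. Step 1 gives $|H|\le2$. The action of $G$ on $H$ fixes the identity, so it is trivial, and (II) holds. Assume from now on that at least two distinct homomorphisms occur.

Suppose that no cell in $B$ has size 4. If $x,y\in V$ and $\chi_x\ne\chi_y$, then $[x^{-1}y]$ contains all of $x^{\pm1}y^{\pm1}$ by Lemma 6(a). It has size at most 2 by Lemma 6(d). Both $x^{-1}y$ and $xy^{-1}$ differ from $xy$, so they are equal. Thus $x^2=y^2$.

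Since at least two homomorphisms occur, it follows that $V\subseteq Q_z$ for a single $z\ne1$. By (3), $\mu(F)>1/3$, so $F$ has index 2. But then Lemma 6(b) shows that all points outside $F$ have the same stabiliser in $H$. So all $\chi_x$ coincide, a contradiction.

Hence some $b\in B$ has $|[b]|=4$. The set $E=W\cap bW$ has measure greater than $2/3$. For $x\in E$, apply Lemma 6(d) to $b=x\cdot x^{-1}b$. It shows that $E\subseteq V$ and that $H_b$ fixes $E$ pointwise. By Step 1, $H_b=1$, so $|H|=4$. As $H$ has two distinct subgroups of index 2,
$$H\cong C_2^2\qquad\text{and}\qquad\mu(V)>2/3.$$

It remains to show that $G$ acts trivially on the three involutions of $H$.

**Step 3: an identity for squares.**

For $x\in V$, let $\tau_x$ be the unique involution of $H$ fixing $x$. The other two involutions interchange $x$ and $x^{-1}$. By (2), $\tau_x|_x$ fixes $x^{-1}$. Hence
$$\tau_x|_x=\tau_x.\tag{4}$$

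Let $y\in V$, and suppose that the stabiliser $J$ of $\tau=\tau_y$ in $G$ is a proper subgroup. We claim that
$$(W\cap y^{-1}Wy)\setminus J\subseteq Q_{y^2}.\tag{5}$$

Take $x$ in the left side and write $\tau(x)=x^\varepsilon$ with $\varepsilon=\pm1$. We have $\tau|_y=\tau$ and $\tau|_{yx}=\tau|_x\ne\tau$. Therefore
$$\tau(yxy^{-1})=\tau(y)\;\tau|_y(x)\;\tau|_{yx}(y^{-1})=yx^\varepsilon y.$$
Since $yxy^{-1}\in W$, this equals $yx^{\varepsilon}y^{-1}$ or $yx^{-\varepsilon}y^{-1}$. The first is impossible because $y^2\ne1$. So $x^{2\varepsilon}=y^{-2}$.

Some such $x$ lies in $V$, because
$$\mu(V)-\mu(J)-(1-w)>\tfrac23-\tfrac12-\tfrac16=0.$$
Its inverse also lies in the left side of (5), with the same $\varepsilon$. Comparing the two equations gives $y^2=y^{-2}$. Hence $x^2=y^2$ for every $x$ in the left side, which proves (5).

**Step 4: $G$ is not transitive on the three involutions.**

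Suppose that it is. The three stabilisers $J_1,J_2,J_3$ have index 3, hence measure $1/3$. Any two of them intersect in the kernel $K$ of the action. By (4), $V\subseteq J_1\cup J_2\cup J_3$, so $2/3<1-2\mu(K)$. Since $|G:K|\le6$, this forces $\mu(K)=0$.

Two of the $J_i$ cannot cover $V$. So for each $i$ there is $y_i\in V$ such that $\tau_{y_i}$ has stabiliser $J_i$. By (5), $\mu(Q_{y_i^2})>1/3$ for each $i$. Two of the three squares therefore coincide, say $y_1^2=y_2^2=z$.

No element of $\Delta$ lies in both $J_1$ and $J_2$, so (5) gives
$$W\cap y_1^{-1}Wy_1\cap y_2^{-1}Wy_2\subseteq Q_z.$$
The left side has measure greater than $1/2$, contrary to (3).

**Step 5: the action is trivial.**

Otherwise its kernel $K$ has index 2, and exactly one involution $\rho\in H$ is fixed. Thus $\rho\in\mathrm{Aut}(G)$. Choose $y\in V$ with $\tau_y\ne\rho$. The stabiliser of $\tau_y$ is $K$, so $y\in K$ by (4), and $\mu(K)=1/2$.

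By (4), $\tau_x=\rho$ for every $x\in V\setminus K$. So $\rho$ fixes $W\setminus K$ pointwise. This set has measure greater than $1/3$, so it is more than half of the coset $\Delta\setminus K$ of $D=K\cap B$. Therefore $\rho$ fixes $D$ pointwise.

For $x\in W\cap K\subseteq yD$ we obtain
$$\rho(x)x^{-1}=\rho(y)y^{-1}=y^{-2}\ne1.$$
So $\rho(x)=x^{-1}$ and $x^2=y^2$. Together with (5), this gives $W\cap y^{-1}Wy\subseteq Q_{y^2}$, contrary to (3).

The action is therefore trivial, and (II) holds. ∎

## 5. A gap between $7/8$ and $1$

For $\beta\in\mathrm{Aut}(G)$ with $\beta(B)=B$, put
$$T=T(\beta)=\{x\in\Delta:\beta(x)=x^{-1}\}.$$
If $z\in B$ is a central involution of $G$, then $T(\alpha_{B,z})=Q_z$. For $D\le B$, call a left coset of $D$ in $\Delta$ *full* if it lies in $T$.

The next lemma is a coset version of classical facts on automorphisms inverting many elements; compare [6].

**Lemma 10.** *Let $D\le B$.*

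*(a) A left coset of $D$ in $\Delta$ that is not full has at most $3/4$ of its elements in $T$. If $B$ is abelian and $\mu(T)>1/2$, then $T=\Delta$.*

*(b) Suppose that $tD$ is full. Then $D$ is abelian, and every full coset lies in $t\,\mathbf C_B(D)$. A coset that is not full has at most half of its elements in $T$, and has none if $D\le Z(B)$.*

*(c) If $\mu(T)=3/4$, then $|B:Z(B)|=4$ and $\Delta\setminus T$ is a coset of $Z(B)$.*

*Proof.* For any $t\in T$ we have $T=tI$, where $I$ is the set of elements inverted by the automorphism $b\mapsto t^{-1}\beta(b)t$ of $B$. For $a,b\in I$, we have $ab\in I$ if and only if $ab=ba$.

(a) Suppose that a coset has more than $3/4$ of its elements in $T$, and take $t$ among them. Put $I_D=I\cap D$. Each $a\in I_D$ commutes with $I_D\cap a^{-1}I_D$, which is more than half of $D$. So $I_D\subseteq Z(D)$, and $D$ is abelian. Then $I_D$ is a subgroup and must equal $D$. Likewise, $I$ is a subgroup when $B$ is abelian, which gives the second assertion.

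(b) Here $D\subseteq I$, so $D$ is abelian. Also $I\cap aD=a\,\mathbf C_D(a)$ for every $a\in I$. The other assertions follow.

(c) By (a), $B$ is nonabelian, so there is $a\in I\setminus Z(B)$. The set $I\cap a^{-1}I$ has size at least $|B|/2$ and lies in $A=\mathbf C_B(a)$. Hence $A$ has index 2 and lies in $I$, so $A$ is abelian. For $b\in I\setminus A$ we have $I\setminus A=b\,\mathbf C_A(b)$. Thus $\mathbf C_A(b)$ is a central subgroup of index 4 in $B$, and it equals $Z(B)$. The set $B\setminus I$ is the other coset of $Z(B)$ in $bA$. ∎

**Lemma 11.** *There is a family $\mathcal F$ of at most $5n$ subgroups of $G$, each of index at most 8, with the following property. Let $L<G$ be a proper subgroup, let $\beta\in\mathrm{Aut}(G)$ preserve $B$, and put $U=\Delta\setminus(L\cup T(\beta))$. If $0<\mu(U)<1/6$, then $\mu(U)\ge1/8$ and $L\in\mathcal F$.*

*Proof.* Consider the following subgroups $A$ of $B$:

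- $B$ itself;
- the abelian subgroups of index 2, if $B$ is nonabelian;
- $Z(B)$, if it has index 4.

There are at most three subgroups of the second kind. Indeed, they all contain $Z(B)$, and if there are two of them, their intersection is central of index 4.

Let $\mathcal F$ consist of the subgroups $L\not\le B$ such that $L\cap B$ is a subgroup of index 2 in one of these $A$. Given $A$, there are at most $|A|$ choices for $L\cap B$, and then at most $2|B|/|A|$ choices for the coset $L\cap\Delta$. So $|\mathcal F|\le5n$.

Now suppose that $0<\mu(U)<1/6$. By Lemma 10(a), $\mu(T)\le3/4$, so $L$ meets $\Delta\setminus T$. Put $D=L\cap B$ and $k=|B:D|=|G:L|\ge2$. Of the $k$ left cosets of $D$ in $\Delta$, let $j$ be the number that are not full. One of them is $L\cap\Delta$, and $j\ge2$ because $U\ne\emptyset$. We apply Lemma 10 in three cases.

*Case 1: no coset is full.* Then $\mu(U)\ge(k-1)/(4k)$. So $k=2$ and $\mu(U)\ge1/8$. Take $A=B$.

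*Case 2: some coset $tD$ is full and $D\not\le Z(B)$.* Then $j\ge k/2$, and
$$\frac16>\mu(U)\ge\frac{j-1}{2k}\ge\frac{j-1}{4j}.$$
So $j=2$, $k=4$ and $\mu(U)\ge1/8$. The two full cosets make up $t\,\mathbf C_B(D)$. Hence $A=\mathbf C_B(D)$ is abelian of index 2 in the nonabelian group $B$, and $|A:D|=2$.

*Case 3: some coset is full and $D\le Z(B)$.* Then $j/k=1-\mu(T)\ge1/4$, and
$$\frac16>\mu(U)=\frac{j-1}{k}\ge\frac{j-1}{4j}.$$
So $j=2$ and $k\in\{7,8\}$. If $k=7$, then $B/D$ is cyclic, so $B$ is abelian. Since $\mu(T)=5/7$, this contradicts Lemma 10(a). Thus $k=8$, $\mu(U)=1/8$ and $\mu(T)=3/4$. By Lemma 10(c) we may take $A=Z(B)$. ∎

## 6. Proof of Theorem 1

Let $S$ be a uniformly random inverse-closed subset of $\Delta$. If $S$ generates $G$ and $Y=\mathrm{Aut}(\mathrm{Cay}(G,S))\ne X$, then $Y$ is admissible, $w<1$, and $S$ is a union of cells.

### Part (a)

By Lemmas 7 and 8, the probability that $\langle S\rangle\ne G$ or $w\le5/6$ is at most
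$$2^{(\log n)^2-n/8}+2^{\Lambda-n/48}\le2^{-n/48+\Lambda+1}.$$
Suppose that $5/6<w<1$. We show that $S$ is a union of cells for one of at most $145n$ fixed cell partitions, each with $w\le7/8$. Lemma 8(b) then completes the proof. We use the two cases of Proposition 9.

*Case (I).* Here $F\ne G$, and $[g]=\{g,gz\}$ for all $g\notin F$. So the partition is determined by $(F,z)$, and $W=(F\cap\Delta)\cup Q_z$. Lemma 11 with $\beta=\alpha_{B,z}$ gives $w\le7/8$ and $F\in\mathcal F$. Also $\mu(Q_z)>5/6-1/2=1/3$, which leaves at most two choices for $z$. This case gives at most $10n$ partitions.

*Case (II).* Choose $\alpha\in H\setminus X$, and let $L$ be its fixed subgroup. Then $S$ is a union of cells of $G\langle\alpha\rangle$. The set $W$ of that group is
$$W_\alpha=(L\cap\Delta)\cup T(\alpha),$$
and $5/6<\mu(W_\alpha)<1$. By Lemma 11, $\mu(W_\alpha)\le7/8$ and $L\in\mathcal F$.

We show that a given $L\in\mathcal F$ arises from at most 27 such automorphisms $\alpha$. Choose $x_1,x_2,x_3\in\Delta$ independently and uniformly. Let $\mathcal E_\alpha$ be the event that all $x_i$ lie in $W_\alpha$ and $\langle L,x_1,x_2,x_3\rangle=G$. The part of $W_\alpha$ outside any proper subgroup has measure greater than $1/3$, and $|G:L|\le8$. Hence $\Pr(\mathcal E_\alpha)\ge1/27$.

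On $\mathcal E_\alpha$, the automorphism $\alpha$ is determined by $L$ and the $x_i$, since it fixes $L$ pointwise and inverts each $x_i\notin L$. So these events are disjoint, and there are at most 27 of them. This case gives at most $135n$ partitions. ∎

### Part (b)

For abelian $G$, inversion is an automorphism of every Cayley graph. So it suffices to prove the next lemma. Given the lemma, Lemmas 7 and 8 yield
$$p(G,B)\le 8n\,2^{-n/32}+2^{\Lambda-n/24}+2^{(\log n)^2-n/8}.$$

**Lemma 12.** *Let $G$ be abelian with $n\ge64$. Let $Y$ be admissible and contain inversion, and suppose that $2/3<w<1$. Then $w=3/4$. There are at most $8n$ possibilities for the partition of $\Delta$ into cells.*

*Proof.* Write $G$ additively. Every cell is closed under negation. Put $B_0=\{b\in B:2b=0\}$ and $d=|B:B_0|$. The fibres of $x\mapsto2x$ on $\Delta$ are the $d$ cosets of $B_0$ in $\Delta$. Put $D=F\cap B_0$. By Lemma 6(b), $W+D=W$.

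For $b\in B$, the set $E_b=W\cap(b+W)$ has measure at least $2w-1>1/3$. By Lemma 6(a),
$$[b]\subseteq\{\pm b,\ \pm(2x-b)\}\qquad\text{for all }x\in E_b.\tag{6}$$
If $[b]$ contains some $b'\ne\pm b$, then $2x\in\{b+b',b-b'\}$ on $E_b$, so $\mu(E_b)\le2/d$. If instead $[b]=\{\pm b\}$ for all $b\in B$, take $c\in\Delta\setminus W$. The same argument, applied to $c=x+(c-x)$ for all $x\in W$, gives $w\le2/d$. In either case
$$2w-1\le2/d.\tag{7}$$

Suppose first that $D=B_0$. Then $w$ is a multiple of $1/d$. Together with (7) and $2/3<w<1$, this forces $d=4$ and $w=3/4$.

Suppose next that $D\ne B_0$. Let $b\in B_0\setminus D$ and $x\in E_b$. By (6), $[b]\subseteq\{b,b+2x,b-2x\}$. By Lemma 6(d), this cell has size 2. It is closed under negation, so $[b]=\{b,b+2x\}$ and $4x=0$. Thus $E_b$ lies in a single coset of $B_0$, and $d\le2$.

Choose a coset $\Delta_1\subseteq\Delta$ of $B_0$ with more than half of its elements in $W$. Let $u$ be the value of $2x$ on $\Delta_1$. This coset meets $E_b$ for every $b\in B_0$. By the previous paragraph:

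- $2u=0$;
- $[b]\subseteq b+\langle u\rangle$ for all $b\in B_0$;
- $E_b\subseteq\Delta_1$ for all $b\in B_0\setminus D$.

For $x\in W\cap\Delta_1$ and $b\in B_0$, we get $[x+b]\subseteq x+b+\langle u\rangle=\{\pm(x+b)\}$. So $\Delta_1\subseteq W$, and $d=2$ because $w<1$.

If $x,x'\in W\setminus\Delta_1$, then $x\in E_{x-x'}$, so $x-x'\in D$. Hence the nonempty set $W\setminus\Delta_1$ is a single coset of $D$. As $w>2/3$, we conclude that $|B_0:D|=2$ and $w=3/4$.

In both cases $U=\Delta\setminus W$ is a single coset of $D$, and $|B:D|=4$. By Lemma 6(b), the cells in $\Delta$ are determined by $U$ and the cell of one chosen $c\in U$. Since $W$ generates $G$, the same lemma gives $[c]\subseteq c+2G$. As $|2G|\le2d$, there are at most $2^{2d-1}$ choices for $[c]$.

If $d=4$, there are at most $4\cdot2^7\le8n$ partitions. If $d=2$, there are at most $n/4$ choices for $D$, and so at most $(n/4)\cdot4\cdot2^3=8n$ partitions. ∎

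### Part (c)

Let $A$ be the dihedral group of order 8 or the cyclic group of order 4. Let $z'$ be its unique nonidentity square. Let $a$ have order 4, and put $z=a^2$ and $E=C_2^\ell$. Take
$$G=A\times\langle a\rangle\times E,\qquad B=A\times\langle z\rangle\times E.$$
Then $\Delta=Q_z\cup Q_{zz'}$. The set $Q_{zz'}$ is a union of $2s$ cosets of $\langle z,z'\rangle$, where $s=n/64$ in the dihedral case and $s=n/32$ in the cyclic case. Each of these cosets consists of two inverse pairs, which are interchanged by multiplication by $z$.

For each subgroup $E'$ of index 2 in $E$, put $K=A\times\langle a\rangle\times E'$. Then $\alpha_{K,z}\notin X$. This automorphism preserves $S$ if and only if $S$ contains all or none of each of the $s$ cosets above that lie outside $K$. This has probability $2^{-s}$. For two distinct choices of $E'$, both events hold with probability $2^{-3s/2}$. Therefore
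$$p(G,B)\ge(2^\ell-1)2^{-s}-4^\ell\,2^{-3s/2}.$$
Since $2^\ell=n/32$ in the dihedral case and $2^\ell=n/16$ in the cyclic case, part (c) follows. ∎

## 7. The group $X$ and the corollaries

*Proof of Theorem 2.* Take $Y=X$, so that $W=\Delta$ and $H\cap\mathrm{Aut}(G)=\Sigma$. In cases (a) and (b), Lemma 6(e) shows that (I) of Proposition 9 holds with the given $z$. In case (c) we are done if (II) holds. So we may assume throughout that (I) holds, with involution $z$.

Call a subgroup $L$ *suitable* if $z\in L$ and $\Delta\subseteq L\cup Q_z$. The subgroup $F$ is suitable. Indeed, $[z]\subseteq\{z,1\}$ forces $z\in F$, and every $x\in\Delta\setminus F$ satisfies $xz=x^{-1}$.

Let $L$ be suitable, and let $f:G\to\{0,1\}$ be constant on left cosets of $L$ and zero on $L$. Then $g\mapsto gz^{f(g)}$ is a permutation. It lies in $H$, because $f(gx)=f(g)$ for $x\in L$ and $xz=x^{-1}$ for $x\in Q_z$. The common fixed points of these permutations form $L$, so $F\le L$.

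Conversely, by Lemma 6(b), every element of $H$ has this form with $L=F$. Thus $F$ is the smallest suitable subgroup, and
$$|X:G|=|H|=2^{|G:F|-1}.$$

In case (a), $F=\langle z\rangle$, which gives the stated index.

In case (b), $\mu(F)\ge1/4$. By Lemma 10(c), $\Delta\setminus Q_z$ is a coset of the normal subgroup $Z(B)$. This coset is closed under inversion and conjugation. So $Z(B)\cup(\Delta\setminus Q_z)$ is a suitable normal subgroup of index 4. It must equal $F$, and $|H|=8$.

In case (c), Lemma 10(a) gives $\mu(Q_z)<3/4$, so $|G:F|\le3$. Suppose that the index is 3. Then $Q_z$ contains two of the three cosets of $D=F\cap B$ in $\Delta$. By Lemma 10(b), $D\le Z(B)$, so $B$ is abelian. By Lemma 10(a), $Q_z=\Delta$, a contradiction. Hence $|H|\le2$, so $G\trianglelefteq X$ and $H=\Sigma$.

Finally, in cases (a) and (b), $F$ lies in a subgroup $K$ of index 2, and $1\ne\alpha_{K,z}\in\Sigma$. So in all cases $X=G$ if and only if $\Sigma=1$. ∎

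*Proof of Corollary 4.* For $n\ge2^{45}$ we have $\Lambda<n/80$. Theorems 1(a) and 3 then give $p(G,B)<1$ and $q(G,B)<1$. So a bipartite DRR exists and $c(G,B)=|X:G|$. By Theorem 2, $c(G,B)=1$ if and only if $\Sigma=1$. These statements are the two conjectures.

The first family in (1) falls under Theorem 2(a). In the second family, $G_2=\{g:g^2=1\}$ is a subgroup of index 2 in $B$. So $\Delta=Q_u\cup Q_v$ for distinct involutions $u,v$, where $Q_u$ and $Q_v$ are cosets of $G_2$. Theorem 2(c) applies. The automorphisms $\alpha_{G_2\cup Q_v,\,u}$ and $\alpha_{G_2\cup Q_u,\,v}$ are distinct nonidentity elements of $\Sigma$, so $|\Sigma|=4$. ∎

*Proof of Corollary 5.* Take $G=R\times\langle t\rangle$ with $t$ of order 2, and $B=R$. Then $\Gamma\times K_2=\mathrm{Cay}(G,St)$, and $St$ is a uniformly random inverse-closed subset of $\Delta$.

Every $\sigma\in X(G,B)$ preserves the bipartition and satisfies $\sigma(gt)=\sigma(g)t$. So it lies in $\mathrm{Sym}(R)\times C_2$, and the definition of $X$ gives $X(G,B)=X(R)\times C_2$. Moreover,
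$$X(R)\times C_2\le\mathrm{Aut}(\Gamma)\times C_2\le\mathrm{Aut}(\Gamma\times K_2).$$
Theorem 1 with $n=2r$ gives equality throughout, except with the stated probabilities.

For optimality, take $R=A\times\langle a\rangle\times E$ as in the proof of Theorem 1(c). Consider the automorphism that inverts $a$ and fixes $A\times E$ pointwise. It does not lie in $X(R)$. It moves an inverse pair $\{x,x^{-1}\}$ exactly when $x^2=zz'$, and then multiplies it by $z$. It therefore preserves $S$ with probability $2^{-r/32}$ in the dihedral case and $2^{-r/16}$ in the cyclic case. ∎

In the cyclic case of the last example, the pair $(R\times C_2,R)$ is not in (1). So the exponent $1/32$ in Theorem 1(b) is optimal even under the hypotheses of [2, Theorem 1.10].
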